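# Transport maximum likelihood is minimax at every smoothness, with the right Hölder ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Marzouk proved that maximum likelihood over a Hölder ball of Knothe–Rosenblatt maps estimates an α-smooth density on $[0,1]^d$ at the minimax rate, provided α > d/2 and the density is bounded below. We generalize their concentration theorem so that the model need not have a finite entropy integral, and use it to remove both restrictions. When the ball is defined by a multiscale Hölder norm, maximum likelihood with no penalty and no sieve is minimax for every α > 0, including for densities that vanish. For the original ball and $1\le\alpha<d/2$, we show that the worst-case squared Hellinger risk has exact order $N^{-\alpha/d}$, which is polynomially suboptimal.

## 1. Setting and known results

Let $X_1,\dots,X_N$ be i.i.d. with law $P_0$, density $p_0$ and empirical measure $P_N$. Write $Q_k=[0,1]^k$ and $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. An *MLE* is any measurable maximizer, up to an additive error $1/N$, of the mean log-likelihood (minus the penalty, if there is one).

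With $m=\lfloor\alpha\rfloor$, the Hölder norm used in [WM] is
$$\|f\|_{C^\alpha}=\sum_{|\beta|\le m}\|\partial^\beta f\|_\infty+\sum_{|\beta|=m}[\partial^\beta f]_{\alpha-m},$$
where $[\cdot]_s$ is the $s$-Hölder seminorm and the second sum is omitted for integer α. Let $\mathcal M(\alpha,B,c_0)$ be the set of densities $p\ge c_0$ on $Q_d$ with $\|p\|_{C^\alpha}\le B$.

Given a reference density η, a transport map $S$ defines the density $S^\#\eta=\eta(S)\det\nabla S$. For $\alpha\ge1$, let $\mathrm{KR}(\alpha,L,c)$ be the set of triangular bijections of $Q_d$ such that
$$\|S_k\|_{C^\alpha}\le L,\qquad \|\partial_kS_k\|_{C^\alpha}\le L,\qquad \partial_kS_k>c\qquad(1\le k\le d).$$
This is the class of [WM], where it is written for integer α.

Wang and Marzouk [WM, Theorem 3.2] prove a concentration inequality for penalized transport MLEs over classes with a finite entropy integral. For $p_0\in\mathcal M(\alpha,B,c_0)$ with $c_0>0$, they obtain the minimax rate for the MLE over $\mathrm{KR}(\alpha,L,c)$ when α > d/2 (their Theorem 2.3). They obtain it for two penalized estimators when α > d/2 + 1 (their Theorems 4.2 and 4.4).

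For α ≤ d/2, the best bounds I know for transport MLEs over Hölder balls are those of Irons, Scetbon, Pal and Harchaoui [ISPH], who treat integer α and a closely related class. The table compares bounds on $h^2$ for unpenalized, unsieved transport MLEs.

| Regime | Previous bound | Theorem 2 (minimax) |
|---|---|---|
| α > d/2, $p_0$ bounded below | $N^{-2\alpha/(2\alpha+d)}$ [WM] | the same, with sharp dependence on the lower bound |
| α = d/2, $p_0$ bounded below | $N^{-1/2}\log N$ [ISPH] | $N^{-1/2}$ |
| α < d/2, $p_0$ bounded below | $N^{-\alpha/d}$ [ISPH] | $N^{-2\alpha/(2\alpha+d)}$ |
| any α > 0, $p_0$ may vanish | no rate in [WM, ISPH] | $N^{-\alpha/(\alpha+d)}$ |

The minimax rates themselves are classical; see [Bi] for Hellinger loss. The question is whether plain maximum likelihood attains them when the entropy integral diverges. Birgé and Massart [BM] constructed a class on which minimum contrast estimation fails to do so. Optimality in this regime is known for certain set-structured and shape-constrained models [Ha, KDR]. It is also elementary for hyperrectangles in the Gaussian sequence model, where the likelihood factorizes over coordinates (see [PN]). In density estimation the likelihood couples all scales.

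## 2. New results

### A general inequality

Let $p_0$ and $p_\theta$, $\theta\in\Theta$, be probability densities with respect to a σ-finite measure μ. Let $\mathrm{pen}:\Theta\to[0,\infty)$, and let $\hat\theta$ be an MLE for the criterion $P_N\log p_\theta-\mathrm{pen}(\theta)$. For a function $w>0$, put
$$D(u)=\int\frac{u^2}{w+|u|}\,d\mu .$$
Let $H(\rho,\mathcal U)$ be the logarithm of the least number of brackets $[u_-,u_+]$ with $D(u_+-u_-)\le\rho^2$ that cover $\mathcal U$, outside a fixed μ-null set.

**Theorem 1.** *Suppose there are functions $w>0$ and $0\le\varepsilon\le w/2$, numbers $\kappa\ge1$ and $a\ge0$, and a map $\theta\mapsto\theta'$ of Θ into itself, such that for all θ*
$$p_0\le\kappa w,\qquad |p_{\theta'}-w|\le\varepsilon,\qquad I(\theta):=\mathrm{pen}(\theta)-\mathrm{pen}(\theta')+a\ge0 .$$
*Put $u_\theta=p_\theta-p_{\theta'}$ and*
$$b^2=\int\frac{(|p_0-w|+\varepsilon)^2}{w}\,d\mu,\qquad \mathcal U(R)=\{u_\theta:\ D(u_\theta)+I(\theta)\le R^2\}.$$
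*There are $c_*\in(0,1]$ and $C<\infty$, depending only on κ, with the following property. If $\delta>0$ and*
$$\int_0^R\sqrt{1+H(\rho,\mathcal U(R))}\,d\rho\le c_*\sqrt N R^2\quad\text{for all }R\ge\delta,\tag{1}$$
*then for all $s\ge0$,*
$$\mathbb P\Big(h^2(p_{\hat\theta},p_0)+I(\hat\theta)>C\big(b^2+a+\delta^2+s/N\big)\Big)\le Ce^{-s}.$$

A constant map $\theta'\equiv\theta_*$ gives [WM, Theorem 3.2], up to the values of the constants (see the end of Section 3).

The gain comes from nonconstant maps. Only the differences $u_\theta$ enter (1), and no entropy condition is imposed on $\{p_{\theta'}\}$. We will take θ′ to be a *splice*, with the coarse scales of the truth and the fine scales of θ.

Comparing an estimator with a feasible perturbation of itself is an established idea in least squares; see [SZ] and Peng's general formulation [Pe]. The proof below also follows van de Geer's scheme for likelihood estimators [vdG].

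### Minimax rates for every α > 0

Fix an integer $n>\alpha$. On $Q_k$, let $V_0$ be the constants. For $j\ge1$, let $V_j$ be the tensor-product splines of degree $n$ with simple knots in $2^{-j}\mathbb Z$. Let $\Pi_j$ be the $L^2$ projection onto $V_j$, and set
$$|f|_\alpha=\sup_{j\ge1}2^{j\alpha}\|(\Pi_j-\Pi_{j-1})f\|_\infty .$$
We use the following standard facts [dB, Sc].

- The $\Pi_j$ are uniformly bounded in supremum norm, and $\Pi_jf\to f$ uniformly for continuous $f$.
- $|f|_\alpha\le C\|f\|_{C^\alpha}$.
- For noninteger α, the norm $|\int f|+|f|_\alpha$ is equivalent to $\|f\|_{C^\alpha}$. For integer α it is a Zygmund norm.

Let $\eta(x)=\prod_k\eta_k(x_k)$, where the $\eta_k$ are positive continuous densities on $[0,1]$ with distribution functions $G_k$. Conditional densities $q_k(x_1,\dots,x_k)$ of the $k$-th coordinate define a triangular map by
$$S^q_k(x)=G_k^{-1}\Big(\int_0^{x_k}q_k(x_1,\dots,x_{k-1},y)\,dy\Big).$$
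Its pullback density is $\eta(S^q)\prod_k\partial_kS_k^q=\prod_kq_k$. For uniform η we simply have $q_k=\partial_kS^q_k$. For $0\le c\le1/2$, define
$$\mathrm{KR}^*(\alpha,L,c)=\Big\{S^q:\ q_k\in C(Q_k),\ q_k\ge c,\ \textstyle\int q_k\,dx_k=1,\ |q_k|_\alpha\le L\ \text{ for all }k\Big\}.$$
If $c>0$, these maps are homeomorphisms, and they are $C^1$ diffeomorphisms when α > 1. If $c=0$, they are monotone transports that may have flat parts.

A Hölder density that vanishes need not have Hölder conditionals. To cover all such densities, we also consider the Knothe–Rosenblatt maps of the densities in
$$\mathcal P(\alpha,L,c)=\Big\{p\in C(Q_d):\ p\ge c,\ \textstyle\int p=1,\ |p|_\alpha\le L\Big\}.$$
Neither model depends on $N$. In both, maximum likelihood is a convex program over a compact set. Put
$$r_N(c_0)=\min\Big\{c_0^{-d/(2\alpha+d)}N^{-2\alpha/(2\alpha+d)},\ N^{-\alpha/(\alpha+d)}\Big\}.$$

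**Theorem 2.** *Let $d\ge1$, $\alpha>0$, $L>0$ and $0\le c\le1/2$.*

*(a) Let $\hat p$ be the density of an unpenalized MLE over $\mathrm{KR}^*(\alpha,L,c)$ or over $\mathcal P(\alpha,L,c)$, and let $p_0$ belong to the same model. Let $c_0\ge0$ be a lower bound for the conditionals of $p_0$ in the first case, and for $p_0$ in the second. Then for all $N\ge1$ and $s\ge0$,*
$$\mathbb P\big(h^2(\hat p,p_0)>C(r_N(c_0)+s/N)\big)\le Ce^{-s},\qquad C=C(\alpha,L,d,n).$$

*(b) If $L\ge L_1(\alpha,d,n)$ and $0\le c_0\le1/2$, the minimax squared Hellinger risk over either model with $c=c_0$ is at least $r_N(c_0)/C$.*

If $p_0\in\mathcal M(\alpha,B,c_0)$ with $c_0>0$, its conditionals are ratios of marginals. They are therefore uniformly bounded in $C^\alpha$ and at least $c_0/B$. So for large $L$ and small $c$, the MLE over $\mathrm{KR}^*$ satisfies the conclusion of [WM, Theorem 2.3] for **every α > 0**. Moreover $\mathcal M(\alpha,B,0)\subset\mathcal P(\alpha,CB,0)$. Taking $c=0$ gives one estimator that is optimal for all $c_0$ at once.

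### The original estimator is suboptimal below d/2

**Theorem 3.** *Let $\eta\equiv1$, $1\le\alpha<d/2$, $L>2$ and $0<c<1$. Let $\hat p$ be the density of any MLE over $\mathrm{KR}(\alpha,L,c)$. As $N\to\infty$:*

*(a) The supremum of $\mathbb E\,h^2(\hat p,p_0)$ over $p_0$ in this model is of exact order $N^{-\alpha/d}$.*

*(b) For every $B>1$ and $c_0<1$,*
$$\sup_{p_0\in\mathcal M(\alpha,B,c_0)}\mathbb E\,h^2(\hat p,p_0)\gtrsim N^{-\frac\alpha d\cdot\frac{2\alpha+d}{2\alpha+d-1}}.$$

The bound in (b) is polynomially slower than the minimax rate exactly when $4\alpha^2<d(d-2)$. This includes all $1\le\alpha\le d/2-1$. In that range, [WM, Theorem 2.3] cannot be extended by any choice of $L$ and $c>0$. (If $L\le2$ or $c\ge1$, the class contains at most the identity.)

For uniform η and $c\le1/2$ we have $\mathrm{KR}(\alpha,L,c)\subset\mathrm{KR}^*(\alpha,CL,c)$. Thus enlarging the model improves the rate. For noninteger α, two equivalent norms give different polynomial rates.

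### Three consequences

Write $\|S\|^2_{H^1_{\rm diag}}=\sum_k(\|S_k\|_2^2+\|\partial_kS_k\|_2^2)$, the loss for maps in [WM].

**Corollary A (the map).** *Let $\alpha>0$ and $0<c_0<1<B$, and let the $\eta_k$ be Lipschitz. Over $\mathcal M(\alpha,B,c_0)$, the minimax squared $H^1_{\rm diag}$ risk for the Knothe–Rosenblatt map has order $N^{-2\alpha/(2\alpha+d)}$. It is attained by the MLE over $\mathrm{KR}^*(\alpha,L,c)$ for large $L$ and small $c$.*

The upper bound for α > d/2 is [WM, Corollary 4.6]. The recent survey [BBH, §3.2] notes the absence of matching bounds for the map.

**Corollary B (adaptation).** *Estimate each $q_k$ by maximizing $P_N\log q-K2^{Jk}/N$ over $J\ge0$ and conditional densities $q\in V_J$. If $K\ge K_0(n,d)$, the bound of Theorem 2(a) for truths in $\mathrm{KR}^*$ holds simultaneously for all $0<\alpha<n$, $L$ and $c_0$, with $C$ depending also on $K$.*

This is model selection in the style of [BBM], and it does not need a splice. It gives a penalized transport estimator that requires neither α > d/2 + 1 nor knowledge of α.

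**Corollary C (arbitrary classes).** *Let $\mathcal F$ be a class of continuous densities on $Q_d$, bounded below by $c_0>0$, with supremum-norm entropy $O(\rho^{-\gamma})$ for some $\gamma>0$. There is a class $\mathcal F^+\supset\mathcal F$ of continuous positive densities, independent of $N$ and with entropy $O(\rho^{-\gamma})$, whose MLE satisfies*
$$\sup_{p_0\in\mathcal F^+}\mathbb E\,h^2(\hat p,p_0)\lesssim N^{-2/(2+\gamma)}.$$

The entropy integral of $\mathcal F$ gives this rate only for γ < 2. Every density in $\mathcal F^+$ is a triangular pullback of η.

## 3. Proof of Theorem 1

Let $\|g\|_B^2=2P_0(e^{|g|}-1-|g|)$, and let $H_B$ denote bracketing entropy for this size.

**Lemma 1.** *For each $\gamma\in(0,1]$ there is $c_\gamma>0$ with the following property. If $\sup_{g\in\mathcal G}\|g\|_B\le\sigma$ and $\int_0^\sigma\sqrt{1+H_B(\rho,\mathcal G)}\,d\rho\le c_\gamma\sqrt N\sigma^2$, then*
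$$\mathbb P\Big(\sup_{g\in\mathcal G}(P_N-P_0)g\ge\gamma\sigma^2\Big)\le c_\gamma^{-1}e^{-c_\gamma N\sigma^2}.$$

*Proof.* For $\gamma\sigma\le8$ this is [vdG, Theorem 5.11], with $K=1$ and deviation level $\gamma\sqrt N\sigma^2$.

For $\gamma\sigma>8$, cover $\mathcal G$ by at most $\exp(c_\gamma^2N\sigma^2)$ brackets whose widths $\Delta_i$ satisfy $\|\Delta_i\|_B\le\sigma$. Choose $g_i\in\mathcal G$ in each. For $g$ in the $i$-th bracket,
$$(P_N-P_0)g\le(P_N-P_0)g_i+(P_N-P_0)\Delta_i+2P_0\Delta_i,$$
and $2P_0\Delta_i\le2\sigma<\gamma\sigma^2/4$. Bernstein's inequality and a union bound finish the proof. ∎

**Step 1: remove the dependence on $p_{\theta'}$.** Fix θ, and write $r=p_{\theta'}$ and $u=u_\theta$. Then $w/2\le r\le3w/2$ and $u\ge-r$. Considering the two signs of $u$ separately gives, for every $\tilde r$ between $r$ and $w$,
$$\tilde r\ge w/2,\qquad 2\tilde r+u\ge(w+|u|)/5.\tag2$$
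Define
$$f_\theta=\log\Big(1+\frac u{2r}\Big),\qquad g_u=\log\Big(1+\frac u{2w}\Big)+10\,\frac\varepsilon w\,\frac{|u|}{w+|u|}.$$
Since $\partial_r\log(1+u/(2r))=-u/(r(2r+u))$, (2) yields
$$f_\theta\le g_u\le f_\theta+20\,\frac\varepsilon w\,\frac{|u|}{w+|u|}.\tag3$$
The majorant $g_u$ depends on θ only through $u$.

**Step 2: the mean.** For $x>-1$,
$$\log(1+x)\le x-\frac{x^2}{2(1+|x|)},\qquad \log^2(1+x)\le\frac{x^2}{1+x}.$$
Take $x=u/(2r)$. Using $\int u\,d\mu=0$ and (2), we get
$$\int rf_\theta\,d\mu\le-\int\frac{u^2}{8r+4|u|}\,d\mu\le-\frac{D(u)}{12},\qquad\int wf_\theta^2\,d\mu\le5D(u).$$
By Cauchy–Schwarz, $\int(p_0-r)f_\theta\,d\mu\le b\sqrt{5D(u)}$. Likewise, the last term of (3) has $P_0$-mean at most $20\kappa b\sqrt{D(u)}$. Hence
$$P_0g_u\le-D(u)/24+Cb^2.\tag4$$

**Step 3: the basic inequality.** Put $T(\theta)=D(u_\theta)+I(\theta)$ and $\hat u=u_{\hat\theta}$. By (3), concavity of the logarithm, and comparison of $\hat\theta$ with $\hat\theta'$,
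$$P_Ng_{\hat u}\ge\tfrac12P_N\log(p_{\hat\theta}/p_{\hat\theta'})\ge\tfrac12\big(I(\hat\theta)-a-1/N\big).$$
Together with (4), this gives
$$(P_N-P_0)g_{\hat u}\ge T(\hat\theta)/24-C_1(b^2+a+1/N).\tag5$$

**Step 4: fluctuations.** For $u,v\ge-3w/2$ we have
$$|g_u-g_v|\le7\log(1+|u-v|/w).\tag6$$
To see this, put $x=|u-v|/w$. The logarithmic terms differ by at most $\log(1+2x)\le2\log(1+x)$. The other terms differ by at most $5x/(1+x)\le5\log(1+x)$.

Since $x-\log(1+x)\le x^2/(1+x)$ for $x\ge0$, we also have
$$\|\log(1+|u|/w)\|_B^2\le2\kappa D(u).$$
As $g_0=0$, the class $\{g_u/7:u\in\mathcal U(R)\}$ has Bernstein size at most $\sigma=\sqrt{2\kappa}\,R$.

Given a bracket for $u$ of size ρ, truncate it below at $-3w/2$ and take the pointwise infimum and supremum of $g_v/7$ over it. By (6), the resulting bracket has Bernstein size at most $\sqrt{2\kappa}\,\rho$. For small $c_*$, (1) and Lemma 1 therefore give
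$$\mathbb P\Big(\sup_{u\in\mathcal U(R)}(P_N-P_0)g_u\ge R^2/192\Big)\le C_2e^{-NR^2/C_2}\qquad(R\ge\delta).\tag7$$

Set $R_0^2=\delta^2+48C_1(b^2+a+1/N)+C_2s/N$ and $R_i=2^iR_0$. If $R_{i-1}^2<T(\hat\theta)\le R_i^2$, then (5) implies the event in (7) with $R=R_i$. Condition (1) forces $N\delta^2\ge1$. Summing over $i\ge1$ thus gives $\mathbb P(T(\hat\theta)>R_0^2)\le Ce^{-s}$.

Finally, by (2),
$$h^2(p_\theta,p_0)\le2\int\frac{u^2}{2r+u}\,d\mu+2\int\frac{(r-p_0)^2}{r}\,d\mu\le10D(u)+4b^2.$$
This proves Theorem 1. ∎

**Recovering [WM, Theorem 3.2].** Use their penalty, and take $\theta'\equiv\theta_*$, $w=p_{\theta_*}$ and $\varepsilon=0$. Let $a$ be the penalty at $\theta_*$. Their assumptions bound $w$ below and $p_0/w$ above, so $b^2\le(1+\sqrt\kappa)^2h^2(p_0,p_{\theta_*})$.

Since $h^2(p_\theta,w)\le5D(u_\theta)$, the set $\mathcal U(R)$ comes from maps in their class $\mathcal S_*(\lambda,\sqrt5R)$. Their Lemma 5.2, which says that pullback is Lipschitz into the supremum norm, turns nets of that class into brackets. So (1) follows from their entropy condition in the form $\sqrt N\delta^2\ge C\Psi(\lambda,\delta)$.

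## 4. Proofs of Theorem 2 and the corollaries

The next entropy bound is uniform in $w$ and μ. This is what avoids logarithmic losses when the density is small.

**Lemma 2.** *Let $V\subset L^1(\mu)$ be a linear space. Suppose the sample space is partitioned into $M$ cells, and the restriction of $V$ to each cell has dimension at most $\nu$. Then $\mathcal U=\{u\in V:D(u)\le R^2\}$ satisfies*
$$\int_0^R\sqrt{1+H(\rho,\mathcal U)}\,d\rho\le C_\nu R\sqrt M.$$

*Proof.* Let $D_A$ be the integral defining $D$, restricted to the cell $A$. Its integrand is even and convex in $u$, and vanishes at zero.

For $u\in\mathcal U$, put $n_A=\max\{1,\lceil MD_A(u)/R^2\rceil\}$. Then $\sum_An_A\le2M$, so at most $4^M$ vectors $(n_A)$ occur. Fix one.

Modulo null functions, $\{v\in V|_A:D_A(v)\le n_AR^2/M\}$ is a symmetric convex body of dimension at most ν. Choose a basis $(e_i)$ in this body with maximal absolute determinant. By Cramer's rule, every element of the body has coordinates in $[-1,1]$.

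Let $\gamma=\rho^2/(4\nu R^2)$, where $\rho\le R$. Rounding the coordinates covers the body by at most $(3/\gamma)^\nu$ brackets of width $2\gamma\sum_i|e_i|$. Since $2\gamma\nu\le1$, convexity gives
$$D_A\Big(2\gamma\sum_i|e_i|\Big)\le2\gamma\nu\,n_AR^2/M.$$
The sum over all cells is at most $\rho^2$. Thus
$$H(\rho,\mathcal U)\le M\log4+\nu M\log(12\nu R^2/\rho^2),$$
and integration proves the lemma. ∎

We treat both models together. Write $x=(z,y)\in Q_k$, where $y$ is a nonempty block of coordinates and $z$ may be empty. Let
$$\mathcal Q=\Big\{q\in C(Q_k):\ q\ge c,\ \textstyle\int q(z,y)\,dy=1\text{ for all }z,\ |q|_\alpha\le L\Big\}.$$

**Proposition 3.** *Let $\mu=P_Z\otimes dy$ for an arbitrary law $P_Z$. Suppose the data have μ-density $q_0\in\mathcal Q$, and let $\hat q$ be an MLE over $\mathcal Q$. For each integer $J\ge0$, with probability at least $1-Ce^{-s}$,*
$$\int(\sqrt{\hat q}-\sqrt{q_0})^2d\mu\le C\Big(\int\frac{2^{-2J\alpha}}{q_0+2^{-J\alpha}}\,d\mu+\frac{2^{Jk}+s}N\Big),\tag8$$
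*where $C=C(\alpha,L,k,n)$.*

*Proof.* Put $\tau=L2^{-J\alpha}/(2^\alpha-1)$ and $t=8\tau$. Summing over levels shows that every $q\in\mathcal Q$ satisfies
$$\|q-\Pi_Jq\|_\infty\le\tau,\qquad\|q-1\|_\infty\le L/(2^\alpha-1).$$
If $t>1/2$, the integral on the right of (8) is bounded below and (8) is trivial. Assume $t\le1/2$, and define
$$w=(1-t)q_0+t,\qquad q'=(1-t)\Pi_Jq_0+t+(q-\Pi_Jq).$$

We check that $q'\in\mathcal Q$.

- At a level $1\le j\le J$, the increment $(\Pi_j-\Pi_{j-1})q'$ is $1-t$ times that of $q_0$. At a level $j>J$, it equals that of $q$. Hence $|q'|_\alpha\le L$.
- The projection $\Pi_J$ is a tensor product of orthogonal projections that fix constants. It therefore preserves the identity $\int q\,dy\equiv1$, and so $\int q'\,dy\equiv1$.
- We have $|q'-w|\le2\tau=t/4$. Hence $q'\ge(1-t)c+3t/4\ge c$.

Apply Theorem 1 with no penalty, $a=0$, $\kappa=2$ and $\varepsilon=t/4$. Since $|q_0-w|\le Ct$ and $w\ge(q_0+t)/2$,
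$$b^2\le C\int\frac{t^2}{q_0+t}\,d\mu.$$
Moreover,
$$q-q'=\Pi_Jq-(1-t)\Pi_Jq_0-t\in V_J.$$
On each of the $2^{Jk}$ dyadic cubes, $V_J$ has dimension at most $(n+1)^k$. By Lemma 2, (1) holds with $\delta^2=C2^{Jk}/N$. ∎

**Proof of Theorem 2(a).** If $q_0\ge c_0$, the integral on the right of (8) is at most $\min\{2^{-2J\alpha}/c_0,\,2^{-J\alpha}\}$. Choose the better of $2^J\asymp(N/c_0)^{1/(2\alpha+d)}$ and $2^J\asymp N^{1/(\alpha+d)}$. Since $k\le d$, the right side of (8) is then at most $C(r_N(c_0)+s/N)$. Taking $z$ empty proves the result for $\mathcal P$.

For $\mathrm{KR}^*$, both the constraints and the log-likelihood separate over $k$. Apply Proposition 3 to each $\hat q_k$, with $y=x_k$ and $d\mu_k=\prod_{i<k}q_{0,i}\,dx_1\cdots dx_k$. The densities $p^{(k)}=\prod_{i\le k}q_{0,i}\prod_{i>k}\hat q_i$ satisfy
$$p^{(0)}=\hat p,\qquad p^{(d)}=p_0,\qquad h^2(p^{(k-1)},p^{(k)})=\int(\sqrt{\hat q_k}-\sqrt{q_{0,k}})^2d\mu_k.$$
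The triangle inequality and a union bound finish the proof. ∎

From now on $y=x_d$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$ and $\int\psi\,dy\equiv0$. For an integer $M$, let $\psi_A$ be its rescaled copies on the cubes $A$ of the grid of side $1/M$. Every sum $M^{-\alpha}\sum_A\pm\psi_A$ has $C^\alpha$ norm bounded independently of $M$.

**Proof of Theorem 2(b).** Put
$$v=\max\{2c_0,N^{-\alpha/(\alpha+d)}\}\le1,\qquad M=2\lceil(N/v)^{1/(2\alpha+d)}\rceil,$$
so that $M^{-\alpha}\le v$. Let $g$ be a smooth density supported in $[1/2,1]$. For signs $\sigma_A$ and a small constant $a_0\le1/2$, set
$$p_\sigma=v+(1-v)g(y)+a_0M^{-\alpha}\sum_{A\subset\{y\le1/2\}}\sigma_A\psi_A.$$
The conditionals of $p_\sigma$ are $1,\dots,1,p_\sigma$, and $p_\sigma\ge v/2\ge c_0$. So $p_\sigma$ lies in both models when $L\ge L_1$.

On the perturbed cubes $p_\sigma\asymp v$. Each changed sign therefore adds to $h^2$ an amount of order $a_0^2M^{-2\alpha-d}/v\asymp a_0^2/N$. Assouad's lemma [Ts, Theorem 2.12] gives minimax risk $\gtrsim M^d/N\asymp r_N(c_0)$. ∎

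**Proof of Corollary A.** The function $G_k^{-1}$ is Lipschitz, and $q_k=\eta_k(S_k^q)\partial_kS_k^q$. For uniformly bounded conditionals it follows that
$$\|S^q-S^{\tilde q}\|_{H^1_{\rm diag}}^2\asymp\sum_k\|q_k-\tilde q_k\|_2^2 .$$
Each $\mu_k$ has Lebesgue density at least $c_0$, so Proposition 3 gives the upper bound.

For the lower bound, use the family $p_\sigma$ with $v=1$. It lies in $\mathcal M(\alpha,B,c_0)$ for small $a_0$. The squared distances between its maps are of order $1/N$ times the Hamming distance, so Assouad's lemma applies again. ∎

**Proof of Corollary B.** Fix $J$, and take $t,w,\varepsilon$ as in Proposition 3. Again we may assume $t\le1/2$. Use the constant map $\theta'=(J,(1-t)\Pi_Jq_0+t)$ and $a=\delta^2=K2^{Jk}/N$. Then $I=\mathrm{pen}$.

For $R\ge\delta$, we have $\mathcal U(R)\subset V_{J'}$, where $J'$ is the largest integer with $K2^{J'k}\le NR^2$. By Lemma 2, the left side of (1) is at most $C(n,d)\sqrt NR^2/\sqrt K$. Since $\kappa=2$, (1) holds once $K\ge K_0(n,d)$. This proves (8) for every $J$, and we conclude as in Theorem 2(a). ∎

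**Proof of Corollary C.** Let $\mathcal N_j\subset\mathcal F$ be a net of radius $\rho_j=c_02^{-j}/6$ with $\log|\mathcal N_j|\lesssim2^{j\gamma}$. Put $U_0=\mathcal N_0$ and, for $j\ge1$,
$$U_j=\{p-\tilde p:\ p\in\mathcal N_j,\ \tilde p\in\mathcal N_{j-1},\ \|p-\tilde p\|_\infty\le3\rho_j\}.$$
Let $\mathcal F^+=\{\sum_{j\ge0}u_j:u_j\in U_j\}$, parametrized by $\Theta=\prod_jU_j$.

The tail of such a sum after level $J$ is uniformly at most $3\rho_J$. So the elements of $\mathcal F^+$ are continuous densities bounded below by $c_0/2$, and its entropy is $O(\rho^{-\gamma})$. Telescoping along the nets shows that $\mathcal F\subset\mathcal F^+$.

For $J\ge2$, let θ′ replace $u_0,\dots,u_J$ by the corresponding terms in a fixed representation of $p_0$. Theorem 1 applies with $w=p_0$ and $\varepsilon=6\rho_J$, and $b^2\lesssim4^{-J}$. There are at most $\exp(C2^{J\gamma})$ differences $u_\theta$, so we may take $\delta^2\asymp2^{J\gamma}/N$. Choose $2^J\asymp N^{1/(2+\gamma)}$. ∎

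## 5. Proof of Theorem 3

Write $x=(z,y)$ with $y=x_d$, and put $\omega=N^{-\alpha/d}$. Note that $N^{-1/2}=o(\omega)$.

### Preliminaries

**Reduction to the last component.** Let $\mathcal Aq(z,y)=\int_0^yq(z,t)\,dt$. The model is a product over its components. Hence $\hat q=\partial_d\hat S_d$ is an MLE over the convex set
$$\mathcal K=\Big\{q>c:\ \textstyle\int q\,dy\equiv1,\ \|q\|_{C^\alpha}\le L,\ \|\mathcal Aq\|_{C^\alpha}\le L\Big\}.$$
We have $\|1\|_{C^\alpha}=1$ and $\|\mathcal A1\|_{C^\alpha}=2<L$. So $1+f\in\mathcal K$ whenever $\int f\,dy\equiv0$ and $\|f\|_{C^\alpha}$ is small enough.

For the lower bounds we use truths $p_0=q_0\in\mathcal K$, whose $z$-marginal is uniform. Write $\hat p=\hat p_Z\hat q$, where $\hat p_Z$ is the $z$-marginal of $\hat p$. Jensen's inequality and boundedness of the densities give
$$\|\hat q-q_0\|_2\le\|\hat p-p_0\|_2+L\|\hat p_Z-1\|_2\le(1+L)\|\hat p-p_0\|_2\lesssim h(\hat p,p_0).\tag9$$

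**An upper bound for empirical processes.** Suppose a uniformly bounded class $\mathcal F$ has supremum-norm entropy at most $\Lambda\rho^{-d/\alpha}+\Lambda'\log(2/\rho)$ for $\rho\le1$. Dudley's integral, truncated at $(\Lambda/N)^{\alpha/d}$, gives uniformly in $P_0$
$$\mathbb E\sup_{f\in\mathcal F}|(P_N-P_0)f|\le C\Lambda^{\alpha/d}\omega+O(N^{-1/2}).\tag{10}$$
The same bound holds for the Rademacher average. By the Kolmogorov–Tikhomirov theorem [VW, Theorem 2.7.1], a $C^\alpha$ ball of radius $R$ has entropy at most $C(R/\rho)^{d/\alpha}$.

The log-densities of the model lie in a fixed $C^\alpha$ ball. For $p_0$ in the model,
$$h^2(\hat p,p_0)\le\mathrm{KL}(p_0,\hat p)\le2\sup_S|(P_N-P_0)\log S^\#\eta|+1/N.$$
With (10), this proves the upper bound in (a), as in [ISPH].

**The MLE overfits by an amount ω.** There is $c_1>0$ such that, uniformly over $1/2\le p_0\le3/2$,
$$P_N(\hat q-1)\ge P_N\log\hat q\ge c_1\omega\quad\text{with probability }1-o(1).\tag{11}$$

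To prove this, take $M=\lceil N^{1/d}\rceil$ and $W=\sum_A|\sum_i\psi_A(X_i)|$. Counting only the cubes that contain exactly one observation gives
$$\mathbb EW\ge\tfrac N2\|\psi\|_1\big(1-\tfrac3{2N}\big)^{N-1}\gtrsim N.$$
Changing one observation changes $W$ by at most 2. So $\operatorname{Var}W\le2N$ by the Efron–Stein inequality, and $W\gtrsim N$ with probability $1-o(1)$.

Let $f=a_0M^{-\alpha}\sum_A\operatorname{sign}(P_N\psi_A)\psi_A$, with $a_0$ small and fixed. Then $1+f\in\mathcal K$, and
$$P_N\log(1+f)\ge P_Nf-\|f\|_\infty^2\ge a_0M^{-\alpha}W/N-a_0^2M^{-2\alpha}.$$
This proves (11).

### The lower bound in (a)

We choose a truth that uses almost all of the norm budget, so that no density close to it can overfit as much as (11) requires. A related mechanism causes the suboptimality of convex least squares [KGGS].

For a function of one variable, let $T(g)=\|g^{(m)}\|_\infty$ if $\alpha=m$, and $T(g)=[g^{(m)}]_{\alpha-m}$ otherwise. Let ζ be a mean-zero 1-periodic sinusoid with $\zeta^{(m)}$ proportional to $\sin2\pi t$. Normalize it so that $T(\zeta)=1$ on $\mathbb R$. The supremum defining $T(\zeta)$ is attained within $[0,1]$.

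Fix $\lambda\le1/2$ with $1/\lambda\in\mathbb N$, and put $\Gamma=L-1-\lambda^\alpha/2$. For $1/\ell\in\mathbb N$, let
$$q_0=1+\Gamma\ell^\alpha\zeta(y/\ell).$$
As $\ell\to0$, we have $\|q_0\|_{C^\alpha}\le1+\Gamma+o(1)$ and $\|\mathcal Aq_0\|_{C^\alpha}=2+o(1)$. So $q_0\in\mathcal K$ for small ℓ.

On $[0,1]$, the seminorm $T$ is a supremum of integrals against smooth test functions, so it is lower semicontinuous in $L^2$. Choose $\gamma\in(0,1]$ such that $\|g-\Gamma\zeta\|_2\le\gamma$ implies $T(g)\ge L-1-\lambda^\alpha$. Put
$$\mathcal F=\{q\in\mathcal K:\|q-q_0\|_2\le\gamma\ell^\alpha\}.$$

Let $q\in\mathcal F$. By averaging, there are $z$ and $i$ such that $g(t)=\ell^{-\alpha}\big(q(z,(i+t)\ell)-1\big)$ satisfies $\|g-\Gamma\zeta\|_2\le\gamma$. Hence the top-order summand of $\|q\|_{C^\alpha}$ belonging to $\partial_y^m$ is at least $L-1-\lambda^\alpha$. Since $\|q\|_\infty\ge1$, all the other summands total at most $\lambda^\alpha$.

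Partition $Q_d$ into $\lambda^{1-d}$ boxes with sides $1\times\lambda\times\dots\times\lambda$, and rescale each box to $Q_d$. We claim that every top-order summand of the rescaled $q$ is at most $C\lambda^\alpha$. This is immediate, except for the $x_1$-increments of $\partial_y^mq$ when $s=\alpha-m>0$.

For those, put $F=\partial_y^{m-1}q$. The mixed difference of $F$ with step $u>0$ in $x_1$ and step $v=\pm\lambda u$ in $y$ is at most $\lambda^\alpha u|v|^s$. (Choose the sign of $v$ so as to stay in the cube.) The difference quotient of $F$ in $y$ with step $v$ is within $L|v|^s$ of $\partial_yF$. Since $\alpha\ge1$,
$$|\partial_yF(x+ue_1)-\partial_yF(x)|\le\lambda^\alpha u|v|^{s-1}+2L|v|^s\le(1+2L)(\lambda u)^s.$$
Rescaling contributes a further factor $\lambda^m$, which proves the claim.

On each rescaled box, $q$ is therefore a polynomial of degree less than α with bounded coefficients, plus a function of $C^\alpha$ norm at most $C\lambda^\alpha$. So the entropy of $\mathcal F$ is at most
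$$C\lambda^{1-d}\big[(\lambda^\alpha/\rho)^{d/\alpha}+\log(2/\rho)\big]=C\lambda\rho^{-d/\alpha}+C_\lambda\log(2/\rho).$$
By (10) and Markov's inequality, we can fix λ so small that, for large $N$ and uniformly in ℓ,
$$\sup_{q\in\mathcal F}(P_N-P_0)q<c_1\omega/2\quad\text{with probability at least }3/4.$$

For $q\in\mathcal F$ we also have $P_0(q-1)=\int(q_0-1)(q-1)\le C\ell^{2\alpha}$. Choose ℓ with $\ell^{2\alpha}\asymp\omega$ and $C\ell^{2\alpha}\le c_1\omega/2$. By (11), $\hat q\notin\mathcal F$ with probability at least $3/4-o(1)$. Then (9) gives $\mathbb Eh^2(\hat p,p_0)\gtrsim\omega$. ∎

### Proof of (b)

Suppose the MLE were accurate under two opposite perturbations of the uniform density. We show that the average of the two estimates would have unused norm budget, and that spending it would increase the likelihood.

Let $\varphi=a_0\ell^\alpha\psi(x/\ell)$ and $q_\pm=1\pm\varphi$. Fix $a_0\le1/2$ so small that $q_\pm\in\mathcal K\cap\mathcal M(\alpha,B,c_0)$ for all $\ell\le1$. Couple the two samples so that
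$$\mathbb P(X_i^+\ne X_i^-)=\|\varphi\|_1\le\ell^{\alpha+d}.$$
Let $P_N^\pm$ be the empirical measures and $\hat q_\pm=1+f_\pm$ the estimators. Put $e_\pm=\hat q_\pm-q_\pm$.

For $\gamma\in(0,1]$, let $E$ be the event that both $\|e_\pm\|_2\le\gamma\ell^{\alpha+d/2}$. We use the standard interpolation inequality on the cube,
$$\|e\|_{C^r}\le C\|e\|_2^{\vartheta}\|e\|_{C^\alpha}^{1-\vartheta},\qquad\vartheta=\frac{\alpha-r}{\alpha+d/2},\quad0\le r<\alpha.$$
On $E$ it gives
$$\|e_\pm\|_{C^r}\le o_\gamma(1)\,\ell^{\alpha-r},\tag{12}$$
where $o_\gamma(1)\to0$ as $\gamma\to0$, uniformly in $N$ and ℓ. Put
$$\bar f=\tfrac12(f_++f_-)=\tfrac12(e_++e_-),\qquad\bar q=1+\bar f.$$

**The average has slack.** Both $\|q\|_{C^\alpha}$ and $\|\mathcal Aq\|_{C^\alpha}$ are sums of seminorms of $q$. Select one summand $T$ from each, together with an order $r$.

- From $\|q\|_{C^\alpha}$, take $T(q)=\|\partial_y^rq\|_\infty$ with $r=\lceil\alpha\rceil-1$.
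- From $\|\mathcal Aq\|_{C^\alpha}$, take $T(q)=\|\partial_y^{m-1}q\|_\infty$ if $\alpha=m$, and $T(q)=[\partial_y^{m-1}q]_{\alpha-m}$ otherwise. Here $r=\alpha-1$.

In both cases $T\le\|\cdot\|_{C^r}$ and $0<\alpha-r\le1$. Also $T(q_\pm)\ge T(1)+c_2\ell^{\alpha-r}$ for some $c_2>0$. When α = 1, this holds because $T$ is the supremum norm and ψ takes both signs. Otherwise $T(1)=0$ and it follows by scaling.

For small γ, (12) therefore gives, on $E$,
$$T(\bar q)\le\tfrac12\big(T(\hat q_+)+T(\hat q_-)\big)-c_2\ell/2.$$
The remaining summands are convex, so $\|\bar q\|_{C^\alpha}$ and $\|\mathcal A\bar q\|_{C^\alpha}$ are both at most $L-c_2\ell/2$. Put $t=c_2\ell/(2L+4)$. For small ℓ it follows that, on $E$,
$$q^*=1+(1+t)\bar f=(1+t)\bar q-t\in\mathcal K.$$

**Likelihood comparison.** Define
$$G=P_N^+f_++P_N^-f_-,\qquad\Delta=\tfrac12(P_N^+-P_N^-)(f_+-f_-),$$
so that $(P_N^++P_N^-)\bar f=G-\Delta$. Compare each MLE with $q^*$. We use $\log(1+x)\le x$, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. On $E$ this gives
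$$G+2/N\ge(1+t)(G-\Delta)-4(P_N^++P_N^-)\bar f^2,$$
and hence
$$tG\le2|\Delta|+4(P_N^++P_N^-)\bar f^2+2/N.\tag{13}$$

For large $N$, the following three statements hold outside an event of probability at most 1/4, with constants independent of γ.

1. $G\ge2c_1\omega$, by (11).
2. The samples differ at no more than $CN\ell^{\alpha+d}$ indices, by Markov's inequality. On $E$ we have $\|f_\pm\|_\infty\le C\ell^\alpha$, so $|\Delta|\le C\ell^{2\alpha+d}$.
3. Let $\beta=o_\gamma(1)\ell^\alpha$ be the bound in (12) for $r=0$. Uniformly over $f$ with $\|f\|_{C^\alpha}\le L+1$ and $\|f\|_\infty\le\beta$, we have $P_N^\pm f^2\le\frac32\|f\|_2^2+C\beta\omega$. This follows from symmetrization, the contraction inequality, (10) and Markov's inequality.

Since $\ell^\alpha\le\ell$, these statements and (13) imply, on $E$,
$$c_3\ell\omega\le C\ell^{2\alpha+d}+o_\gamma(1)\ell\omega+2/N,\tag{14}$$
with $c_3>0$ independent of γ.

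Fix γ small, and set $\ell^{2\alpha+d-1}=c_4\omega$ with $c_4$ small. Since $\ell\omega\gtrsim\omega^2\gg1/N$, (14) fails for large $N$. Hence $\mathbb P(E)\le1/4$.

So for one of the two signs, $\|e_\pm\|_2^2>\gamma^2\ell^{2\alpha+d}$ with probability at least 3/8. Since $\ell^{2\alpha+d}\asymp\omega^{(2\alpha+d)/(2\alpha+d-1)}$, (9) proves (b). ∎

## 6. What remains open

Theorem 2 covers all α > 0 and all $d$. The negative results for the original ball are less complete. Theorem 3(a) uses truths near the boundary of the model. When $\frac12\sqrt{d(d-2)}\le\alpha\le d/2$, Theorem 3 does not exclude that the original estimator, with large $L$, is minimax over a smaller ball of truths. Corollary A concerns the $H^1_{\rm diag}$ loss, and I make no optimality claim for the map in $L^2$ alone.

## References

- [BBH] R. Baptista, B. Bloem-Reddy, B. Hosseini. Transport for conditional sampling: foundations and applications. arXiv:2611.01436.
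- [BBM] A. Barron, L. Birgé, P. Massart. Risk bounds for model selection via penalization. *Probab. Theory Related Fields* 113 (1999).
- [Bi] L. Birgé. On estimating a density using Hellinger distance and some other strange facts. *Probab. Theory Related Fields* 71 (1986).
- [BM] L. Birgé, P. Massart. Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields* 97 (1993).
- [dB] C. de Boor. A bound on the $L_\infty$-norm of $L_2$-approximation by splines in terms of a global mesh ratio. *Math. Comp.* 30 (1976).
- [Ha] Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. arXiv:1905.12823.
- [ISPH] N. Irons, M. Scetbon, S. Pal, Z. Harchaoui. Triangular flows for generative modeling: statistical consistency, smoothness classes, and fast rates. arXiv:2112.15595.
- [KDR] G. Kur, Y. Dagan, A. Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.
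- [KGGS] G. Kur, F. Gao, A. Guntuboyina, B. Sen. Convex regression in multidimensions: suboptimality of least squares estimators. *Ann. Statist.* 52 (2024).
- [Pe] J. Peng. Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358.
- [PN] A. Prasadan, M. Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint (2025).
- [Sc] L. Schumaker. *Spline Functions: Basic Theory*. Cambridge University Press, 2007.
- [SZ] J. Schmidt-Hieber, P. Zamolodtchikov. Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. *Bernoulli* 30 (2024).
- [Ts] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
- [vdG] S. van de Geer. *Empirical Processes in M-Estimation*. Cambridge University Press, 2000.
- [VW] A. van der Vaart, J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
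- [WM] S. Wang, Y. Marzouk. On minimax density estimation via measure transport. arXiv:2207.10231.
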